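# Induction for extended affine type $A$ Soergel bimodules: a short construction of the embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mackaay, Miemietz and Vaz that the parabolic embedding of extended affine type $A$ Hecke algebras is categorified by a monoidal functor. We obtain the functor by lifting the external tensor product of bimodules along zeroth cohomology. No diagrammatic relation has to be computed.

## 1. Introduction

Let $\widehat H_n$ be the extended affine Hecke algebra of $\mathrm{GL}_n$, and let $\mathcal S_n$ be the diagrammatic Soergel category which categorifies it [MT, E]. For $1\le k<n$, the Zelevinsky tensor product of representations is given by induction along an embedding
$$\psi_{k,n-k}\colon \widehat H_k\otimes \widehat H_{n-k}\to \widehat H_n .$$
The main theorem of Mackaay, Miemietz and Vaz [MMV] lifts this embedding to a linear monoidal functor
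$$\Psi_{k,n-k}\colon \mathcal S_k\boxtimes\mathcal S_{n-k}\to K^b(\mathcal S_n).$$
Their proof takes about twenty-five pages and rests on a diagrammatic calculus for products of Rouquier complexes.

The proof given here has two ingredients. First, the zeroth cohomology of a Rouquier complex is a twisted regular bimodule. After taking cohomology, the desired functor therefore becomes an external tensor product, which is evidently monoidal. Second, no defining relation of $\mathcal S_k$ or $\mathcal S_{n-k}$ has all colors on its boundary. Multiplication by invertible complexes therefore moves each relation into a morphism space between Bott–Samelson objects of finite type $A$. On such a space, taking cohomology is injective. Thus all relations hold for the same reason.

Several of these ideas have precedents. Rouquier [R] used cohomology to single out canonical isomorphisms between his complexes, and the comparison with permutation bimodules also guides the construction of the braiding in [LMRSW, SW]. Elias and Hogancamp [EH] use invertibility of Rouquier complexes to obtain naturality statements with little computation. They remark that their methods can be adapted to the related flattening functor. Invertibility also enters the "hom & dot trick" of [MMV], which compares two diagrams in a one-dimensional space. Reduction from affine to finite type appears as the "conjugation trick" in [MT] and, in a much stronger form, in the colimit theorem of Tao and Travkin [TT]. Our contribution is to take the external tensor product as a model and lift it.

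From [MMV] we take only the definitions and the statement. The standard results we use are collected in Theorem 3.1. In Section 5 we show that the functors are essentially unique, and that the proof works for any number of tensor factors, a case postponed in [MMV].

## 2. The decategorified story

### 2.1. Braid groups and polynomials

The extended affine braid group $\mathrm{Br}_r$ has generators $\rho$ and, if $r\geq 2$, $\sigma_i$ for $i\in\mathbb Z/r$. The relations are $\rho\sigma_i\rho^{-1}=\sigma_{i+1}$ and, if $r\ge3$, the usual braid relations. The algebra $\widehat H_r$ is the quotient of $\mathbb Z[q^{\pm1}][\mathrm{Br}_r]$ by the relations $(\sigma_i+q)(\sigma_i-q^{-1})=0$. We put $b_i:=\sigma_i+q$. For $a\le i<b\le a+r-2$, the braid relations give
$$(\sigma_a\cdots\sigma_b)\,\sigma_i=\sigma_{i+1}\,(\sigma_a\cdots\sigma_b),\qquad (\sigma_b\cdots\sigma_a)\,\sigma_{i+1}=\sigma_i\,(\sigma_b\cdots\sigma_a). \tag{1}$$

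Let $R_r:=\mathbb R[y,x_1,\dots,x_r]$, with all variables in degree two, and define $x_j$ for all $j\in\mathbb Z$ by $x_{j+r}=x_j-y$. The group $\mathrm{Br}_r$ acts on $R_r$, fixing $y$. The element $\rho$ sends $x_j$ to $x_{j+1}$, and $\sigma_i$ exchanges $x_j$ and $x_{j+1}$ for all $j\equiv i \bmod r$. We put $\alpha_i:=x_{i+1}-x_i$.

### 2.2. The embedding

Fix $1\le k<n$ and put $n_L:=k$ and $n_R:=n-k$. The symbol $\bullet$ stands for $L$ or $R$. In $\mathrm{Br}_n$, define
$$c:=\sigma_{n-1}\cdots\sigma_k,\qquad e:=\sigma_1\cdots\sigma_k,\qquad f:=\sigma_0\cdots\sigma_{k-1},$$
and
$$\begin{aligned}
p_L&:=\rho c, & \tau_0^L&:=c^{-1}\sigma_0c, & \tau_i^L&:=\sigma_i &&(0<i<n_L),\\
p_R&:=e^{-1}\rho=\rho f^{-1}, & \tau_0^R&:=f\sigma_kf^{-1}, & \tau_i^R&:=\sigma_{k+i} &&(0<i<n_R).
\end{aligned}$$
The index of $\tau_i^\bullet$ is read modulo $n_\bullet$, and these elements are omitted if $n_\bullet=1$. The embedding $\psi_{k,n-k}$ sends the generators $\rho,\sigma_i$ of the factor $\widehat H_{n_\bullet}$ to $p_\bullet,\tau_i^\bullet$.

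**Lemma 2.1.** *We have $p_\bullet\tau_i^\bullet p_\bullet^{-1}=\tau_{i+1}^\bullet$. Moreover, $p_L$ commutes with $p_R$ and with all $\tau_i^R$, and $p_R$ commutes with all $\tau_i^L$.*

*Proof.* The first claim is immediate for $i=0$. For $0<i<n_\bullet-1$, it holds because distant generators commute. It remains to treat $i=n_\bullet-1$, with $n_\bullet\geq 2$.

Put $u:=\rho c\rho^{-1}=\sigma_n\cdots\sigma_{k+1}$ and $d:=u\sigma_k=\sigma_0c$. For $\bullet=L$, (1) gives $du=cd$, so
$$p_L\sigma_{k-1}p_L^{-1}=u\sigma_ku^{-1}=du^{-1}=c^{-1}d=\tau_0^L.$$
Put $d':=\sigma_0e=f\sigma_k$. For $\bullet=R$, (1) gives $d'f=ed'$, so
$$p_R\sigma_{n-1}p_R^{-1}=e^{-1}d'=d'f^{-1}=\tau_0^R.$$

Next, $p_Lp_R=\rho\,ce^{-1}\rho$ and $p_Rp_L=\rho f^{-1}u\rho$. These agree, because both $ce^{-1}$ and $f^{-1}u$ equal the product of the commuting elements $\sigma_{n-1}\cdots\sigma_{k+1}$ and $(\sigma_1\cdots\sigma_{k-1})^{-1}$.

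Finally, (1) shows that $p_L$ commutes with $\tau_i^R$, and $p_R$ with $\tau_i^L$, for $i\ne0$. The case $i=0$ follows from $\tau_0^\bullet=p_\bullet^{-1}\tau_1^\bullet p_\bullet$. $\square$

Write $R:=R_n$. We identify it with $R_k\otimes_{\mathbb R[y]}R_{n-k}$ by $x_i\otimes1=x_i$ and $1\otimes x_j=x_{k+j}$, for $1\le i\le k$ and $1\le j\le n-k$.

**Lemma 2.2.** *The elements $p_L,\tau_i^L,p_R,\tau_i^R$ act on $R$ as $\rho\otimes1$, $\sigma_i\otimes1$, $1\otimes\rho$, $1\otimes\sigma_i$, respectively.*

*Proof.* The element $p_L$ acts by $x_1\mapsto\dots\mapsto x_k\mapsto x_1-y$ and fixes $x_{k+1},\dots,x_n$. The element $p_R$ acts by $x_{k+1}\mapsto\dots\mapsto x_n\mapsto x_{k+1}-y$ and fixes $x_1,\dots,x_k$. The claim is clear for $\tau_i^\bullet$ with $i\neq0$, and follows for $\tau_0^\bullet=p_\bullet^{-1}\tau_1^\bullet p_\bullet$. $\square$

## 3. Soergel calculus and Rouquier complexes

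All categories and functors are $\mathbb R$-linear. We write tensor products of objects by juxtaposition and suppress associators. The grading shift is $(M\langle t\rangle)_a=M_{a+t}$, and $\hom$ denotes morphisms of degree zero.

### 3.1. The shape of the presentation

The category $\mathcal S_r$ is the Karoubi envelope of the additive envelope of a monoidal category $\mathcal{BS}_r$, see [MMV, §3.1]. The objects of $\mathcal{BS}_r$ are shifts of words in the letters $\mathrm B_\rho^{\pm1}$ and, if $r\ge2$, $\mathrm B_i$ for the *colors* $i\in\mathbb Z/r$. The empty word is $\mathbb 1$. The generating morphisms are:

- oriented cups and caps $\mathbb 1\leftrightarrow \mathrm B_\rho^{\pm1}\mathrm B_\rho^{\mp1}$;
- mixed crossings $\mathrm B_\rho^{\pm1}\mathrm B_i\leftrightarrow \mathrm B_{i\pm1}\mathrm B_\rho^{\pm1}$;
- dots $\mathrm B_i\leftrightarrow\mathbb 1$ and trivalent vertices $\mathrm B_i\leftrightarrow \mathrm B_i\mathrm B_i$;
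- for $r\ge3$, four-valent vertices $\mathrm B_i\mathrm B_j\to \mathrm B_j\mathrm B_i$ ($i,j$ distant) and six-valent vertices $\mathrm B_i\mathrm B_j\mathrm B_i\to \mathrm B_j\mathrm B_i\mathrm B_j$ ($i,j$ adjacent).

Dots have degree $1$, trivalent vertices have degree $-1$, and the other generators have degree $0$. Of the relations, we will only need to know their sources and targets.

The *winding number* $w(X)$ of a word $X$ is the sum of the exponents of $\mathrm B_\rho$ in it. If $X=X'\mathrm B_iX''$, the *reduced color* of this occurrence of $\mathrm B_i$ is $i+w(X')\in\mathbb Z/r$. It is the color which the letter acquires when all letters $\mathrm B_\rho^{\pm 1}$ are moved to the right. A pair of words $(X,Y)$ is *of finite type* if $w(X)=w(Y)$ and some element of $\mathbb Z/r$ occurs as a reduced color in neither $X$ nor $Y$. The presentation has the following property.

**(P)** *The source and target of each generator, and of each defining relation, form a pair of finite type.*

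Indeed, all generators preserve the winding number, and the reduced colors are counted in the following table.

| Generators and relations | Reduced colors on the boundary | Present for |
|---|---|---|
| oriented strands only | $0$ | $r\ge1$ |
| one color; dumbbell slides; an oriented strand passing a strand, a dot or a trivalent vertex | $1$ | $r\ge2$ |
| two colors, with four- or six-valent vertices; an oriented strand passing such a vertex | $\le 2$ | $r\ge3$ |
| three colors, of type $A_1^3$, $A_2\times A_1$ or $A_3$ | $3$ | $r\ge4$ |

The isotopy relations have the boundary of a single strand or of a rotated generator. Rotation only translates the set of reduced colors, so (P) holds for them too.

### 3.2. Standard results

For $\beta\in\mathrm{Br}_r$, let $R_r(\beta)$ be the bimodule $R_r$ with right action twisted by $\beta$. Then $R_r(\beta)R_r(\gamma)\cong R_r(\beta\gamma)$. The Rouquier complexes in $K^b(\mathcal S_n)$ are
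$$\mathrm T_i:=(\mathrm B_i\to\mathbb 1\langle1\rangle),\qquad \mathrm T_i^{-1}:=(\mathbb 1\langle-1\rangle\to \mathrm B_i),$$
with $\mathrm B_i$ in homological degree zero and dots as differentials. For a braid word $\beta$, let $\mathrm T_\beta$ be the corresponding product of the $\mathrm T_i^{\pm1}$ and $\mathrm B_\rho^{\pm1}$.

**Theorem 3.1.**

1. *For every $r\ge1$, there is a degree-preserving monoidal functor $F_r$ from $\mathcal S_r$ to graded $R_r$-bimodules with*
$$F_r(\mathrm B_i)=R_r\otimes_{R_r^{\sigma_i}}R_r\langle1\rangle,\qquad F_r(\mathrm B_\rho^{\pm1})=R_r(\rho^{\pm1}).$$
*It sends the two dots to the multiplication map and to $1\mapsto\frac12(\alpha_i\otimes1+1\otimes\alpha_i)$.*
2. *If $X,Y$ are words in $\mathrm B_1,\dots,\mathrm B_{n-1}$, then $F_n\colon\hom(X,Y\langle t\rangle)\to\hom(F_nX,F_nY\langle t\rangle)$ is injective.*
3. *This map is an isomorphism of one-dimensional spaces if $X,Y,t$ are the source, target and degree of $\mathrm{id}_{\mathbb 1}$, of $\mathrm{id}_{\mathrm B_i}$, of a dot, or of a three-, four- or six-valent vertex.*
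4. *Up to isomorphism in $K^b(\mathcal S_n)$, the complex $\mathrm T_\beta$ depends only on the element $\beta\in\mathrm{Br}_n$. In particular, it is invertible.*

For (1), see [EW, §5], [MT, §2] and [E, §3]; the case $r=1$ is trivial. Statement (2) is part of the comparison between diagrams and bimodules in [EW, §6] and [MT, Theorem 2.10]. Briefly, closed oriented strands can be removed, the double leaves span over the ring of dumbbells, and their images are linearly independent over $R$. Statement (3) follows from Soergel's hom formula for the finite symmetric group [S]. Statement (4) is due to Rouquier [R]; see [EK] and [E, §4] for the diagrammatic and extended versions.

### 3.3. Conjugation and cohomology

**Lemma 3.2.** *If $\beta\sigma_i\beta^{-1}=\gamma\sigma_j\gamma^{-1}$ in $\mathrm{Br}_n$, then $\mathrm T_\beta \mathrm B_i\mathrm T_\beta^{-1}\cong \mathrm T_\gamma \mathrm B_j\mathrm T_\gamma^{-1}$.*

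*Proof.* We may assume that $\gamma=1$. Put $E:=\mathbb 1\langle1\rangle[-1]$. The inclusion $\iota_i\colon E\to \mathrm T_i$ has cone isomorphic to $\mathrm B_i$. It spans $\hom(E,\mathrm T_i)$, because $\hom(\mathbb 1,\mathbb 1)=\mathbb R$.

Conjugation by $\mathrm T_\beta$ is a triangulated autoequivalence. Up to isomorphism, it fixes $E$ and sends $\mathrm T_i$ to $\mathrm T_j$. It therefore sends $\iota_i$ to a nonzero scalar times $\iota_j$, and hence the cone $\mathrm B_i$ to an object isomorphic to $\mathrm B_j$. $\square$

Let $\mathcal K\subset K^b(\mathcal S_n)$ be the full subcategory of complexes $C$ such that the cohomology of $F_n(C)$ is concentrated in degree zero and is free as a right $R$-module. For $C\in\mathcal K$, put $H(C):=H^0(F_n(C))$.

**Lemma 3.3.** *The subcategory $\mathcal K$ is monoidal, and $H$ is a monoidal functor which agrees with $F_n$ on $\mathcal{BS}_n$. Every $\mathrm T_\beta$ lies in $\mathcal K$, and*
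$$H(\mathrm T_\beta)\cong R(\beta)\langle-\varepsilon(\beta)\rangle,\qquad H(\mathrm T_\beta \mathrm B_i\mathrm T_\beta^{-1})\cong R\otimes_{R^{\tau}}R\langle1\rangle,$$
*where $\tau=\beta\sigma_i\beta^{-1}$ and $\varepsilon(\beta)$ is the sum of the exponents of the $\sigma_j$ in $\beta$.*

*Proof.* For $C\in\mathcal K$, the complex $F_n(C)$ is a bounded complex of projective right modules with free cohomology. As a complex of right modules, it is therefore homotopy equivalent to $H(C)$. Consequently, for $C'\in\mathcal K$, the product $CC'$ lies in $\mathcal K$ and the Künneth map $H(C)\otimes_RH(C')\to H(CC')$ is an isomorphism.

The dot $F_n(\mathrm B_i)\to R\langle1\rangle$ is surjective. Its kernel is generated by $\alpha_i\otimes1-1\otimes\alpha_i$ and is isomorphic to $R(\sigma_i)\langle-1\rangle$. The other dot is injective, with cokernel $R(\sigma_i)\langle1\rangle$. This gives $\mathrm T_\beta\in\mathcal K$ and the first formula. The second follows because $\beta(R^{\sigma_i})=R^\tau$. $\square$

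## 4. The categorified story

### 4.1. Statement of the main theorem

Put $\mathrm P_L:=\mathrm B_\rho \mathrm T_{n-1}\cdots \mathrm T_k$ and $\mathrm P_R:=\mathrm T_k^{-1}\cdots \mathrm T_1^{-1}\mathrm B_\rho$. These are the Rouquier complexes of $p_L$ and $p_R$. On letters, define
$$\begin{aligned}
\Psi_L(\mathrm B_\rho^{\pm1})&:=\mathrm P_L^{\pm1}, & \Psi_L(\mathrm B_0)&:=\mathrm T_c^{-1}\mathrm B_0\mathrm T_c, & \Psi_L(\mathrm B_i)&:=\mathrm B_i &&(0<i<n_L),\\
\Psi_R(\mathrm B_\rho^{\pm1})&:=\mathrm P_R^{\pm1}, & \Psi_R(\mathrm B_0)&:=\mathrm T_f\mathrm B_k\mathrm T_f^{-1}, & \Psi_R(\mathrm B_i)&:=\mathrm B_{k+i} &&(0<i<n_R).
\end{aligned}\tag{2}$$

**Theorem 4.1** (Mackaay–Miemietz–Vaz). *Let $1\le k<n$.*

**(a)** *The assignments (2) extend to degree-preserving linear monoidal functors $\Psi_L\colon\mathcal S_k\to K^b(\mathcal S_n)$ and $\Psi_R\colon\mathcal S_{n-k}\to K^b(\mathcal S_n)$.*

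**(b)** *There are isomorphisms $\zeta_{X,Y}\colon\Psi_L(X)\Psi_R(Y)\to\Psi_R(Y)\Psi_L(X)$, natural in $X$ and $Y$, which satisfy the hexagon identities*
$$\zeta_{XX',Y}=(\zeta_{X,Y}\otimes\mathrm{id})(\mathrm{id}\otimes\zeta_{X',Y}),\qquad \zeta_{X,YY'}=(\mathrm{id}\otimes\zeta_{X,Y'})(\zeta_{X,Y}\otimes\mathrm{id}).$$

**(c)** *The formula $\Psi_{k,n-k}(X\boxtimes Y):=\Psi_L(X)\Psi_R(Y)$ defines a linear monoidal functor $\mathcal S_k\boxtimes\mathcal S_{n-k}\to K^b(\mathcal S_n)$, which induces $\psi_{k,n-k}$ on Grothendieck groups.*

### 4.2. Proof of the main theorem

#### 4.2.1. The bimodule model

The variable $y$ acts centrally on every bimodule in the image of $F_r$. We can therefore define monoidal functors from $\mathcal{BS}_k$ and $\mathcal{BS}_{n-k}$ to graded $R$-bimodules by
$$\begin{aligned}
G_L(X)&:=\big(F_k(X)\otimes_{\mathbb R[y]}R_{n-k}\big)\langle-\varepsilon(p_L)w(X)\rangle,\\
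G_R(Y)&:=\big(R_k\otimes_{\mathbb R[y]}F_{n-k}(Y)\big)\langle-\varepsilon(p_R)w(Y)\rangle.
\end{aligned}$$
The shifts are harmless, because $w$ is additive and is preserved by all generators.

Up to a common shift, both $G_L(X)G_R(Y)$ and $G_R(Y)G_L(X)$ are canonically isomorphic to $F_k(X)\otimes_{\mathbb R[y]}F_{n-k}(Y)$. This gives an isomorphism
$$z_{X,Y}\colon G_L(X)G_R(Y)\to G_R(Y)G_L(X),\qquad (a\otimes1)\otimes(1\otimes b)\mapsto(1\otimes b)\otimes(a\otimes1).$$
The formula shows that $z$ is natural and satisfies the hexagon identities. We will lift $(G_L,G_R,z)$ along $H$.

A *mixed word* is a word in the disjoint union of the alphabets of $\mathcal{BS}_k$ and $\mathcal{BS}_{n-k}$. For a mixed word $X$, let $\Psi X\in\mathcal K$ be the product of the images of its letters under $\Psi_L$ and $\Psi_R$. Define the bimodule $GX$ in the same way.

By Lemmas 2.2 and 3.3, every letter $\ell$ admits an isomorphism $\theta_\ell\colon H(\Psi\ell)\to G\ell$. Choose these arbitrarily. Their tensor products identify $H(\Psi X)$ with $GX$ for all mixed words $X$. Thus $H$ induces linear maps
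$$h\colon\hom(\Psi X,\Psi Y\langle t\rangle)\to\hom(GX,GY\langle t\rangle)\tag{3}$$
which respect identities, composition and tensor products.

#### 4.2.2. Reduction to finite type

A pair of mixed words is *of finite type* if, for each of the two alphabets, the pair of subwords in that alphabet is of finite type. Winding numbers and reduced colors are computed in these subwords.

**Lemma 4.2.** *If $(X,Y)$ is of finite type, then the map (3) is injective. It is an isomorphism of one-dimensional spaces in the following cases:*

*(i) $X,Y,t$ are the source, target and degree of a generator of $\mathcal{BS}_k$ or $\mathcal{BS}_{n-k}$;*

*(ii) $X=\ell\ell'$, $Y=\ell'\ell$ and $t=0$, where $\ell,\ell'$ are letters from different alphabets.*

*Proof.* Each $\Psi_\bullet(\mathrm B_i)$ has the form $\mathrm T_\beta \mathrm B_j\mathrm T_\beta^{-1}$ with $\beta\sigma_j\beta^{-1}=\tau_i^\bullet$. Lemmas 2.1 and 3.2 and Theorem 3.1(4) therefore give isomorphisms
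$$\begin{gathered}
\mathrm P_\bullet\Psi_\bullet(\mathrm B_i)\cong\Psi_\bullet(\mathrm B_{i+1})\mathrm P_\bullet,\qquad \mathrm P_L\mathrm P_R\cong \mathrm P_R\mathrm P_L,\\
\mathrm P_L\Psi_R(\mathrm B_i)\cong\Psi_R(\mathrm B_i)\mathrm P_L,\qquad \mathrm P_R\Psi_L(\mathrm B_i)\cong\Psi_L(\mathrm B_i)\mathrm P_R.
\end{gathered}\tag{4}$$
We need only their existence, and no compatibility between them.

For each alphabet, let $w_\bullet$ be the common winding number of $X$ and $Y$. Choose $m_\bullet\in\mathbb Z$ whose class modulo $n_\bullet$ is not a reduced color of $X$ or $Y$. Put
$$U:=\mathrm P_L^{m_L}\mathrm P_R^{m_R},\qquad V:=\mathrm P_L^{w_L-m_L}\mathrm P_R^{w_R-m_R}.$$
In $U^{-1}\Psi X$, use (4) to move all factors $\mathrm P_\bullet^{\pm1}$ to the right, where they combine to $V$. A letter of reduced color $i$ leaves behind the factor $\Psi_\bullet(\mathrm B_{i-m_\bullet})$. Since $i-m_\bullet\not\equiv0$, this factor is one of $\mathrm B_1,\dots,\mathrm B_{n-1}$. The same applies to $Y$, so
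$$\Psi X\cong U\overline XV,\qquad\Psi Y\cong U\overline YV$$
for words $\overline X,\overline Y$ in $\mathrm B_1,\dots,\mathrm B_{n-1}$.

Since $H$ is monoidal, we obtain a commutative square
$$\begin{array}{ccc}
\hom(\overline X,\overline Y\langle t\rangle)&\xrightarrow{\ F_n\ }&\hom(F_n\overline X,F_n\overline Y\langle t\rangle)\\
\downarrow&&\downarrow\\
\hom(\Psi X,\Psi Y\langle t\rangle)&\xrightarrow{\ h\ }&\hom(GX,GY\langle t\rangle).
\end{array}$$
The left map tensors with $U$ and $V$ and composes with the isomorphisms just found. The right map does the same with their images under $H$, and then applies the identifications $\theta$. Both are bijective, because $U$ and $V$ are invertible in $\mathcal K$, and hence $H(U)$ and $H(V)$ are invertible too. Thus $h$ is injective by Theorem 3.1(2).

In the two special cases, Theorem 3.1(3) applies to the top row:

- An oriented cup or cap gives $(\overline X,\overline Y)=(\mathbb 1,\mathbb 1)$, and a mixed crossing gives $(\mathrm B_i,\mathrm B_i)$ for some $i$. In both cases $t=0$.
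- Any other generator gives the source and target of a generator of the same kind, since the relabeling preserves adjacency and distance of colors.
- Case (ii) gives $(\mathbb 1,\mathbb 1)$, $(\mathrm B_i,\mathrm B_i)$ or $(\mathrm B_i\mathrm B_j,\mathrm B_j\mathrm B_i)$. In the last case, $i,j\in\{1,\dots,n-1\}$ lie on opposite sides of $k$, so they are distant. $\square$

#### 4.2.3. Lifting the model

*Proof of Theorem 4.1.* **(a)** For each generator $g$ of $\mathcal{BS}_{n_\bullet}$, let $\Psi_\bullet(g)$ be the unique morphism with
$$h(\Psi_\bullet(g))=G_\bullet(g).$$
It exists by Lemma 4.2(i). Consider a defining relation, and substitute these morphisms into its two sides. The results have the same image under $h$, because $G_\bullet$ respects the relation. By (P) and Lemma 4.2, they are equal.

Thus $\Psi_\bullet$ is a monoidal functor on $\mathcal{BS}_{n_\bullet}$. The bounded homotopy category of an idempotent complete additive category is idempotent complete [BS, Theorem 2.8], so $\Psi_\bullet$ extends to $\mathcal S_{n_\bullet}$.

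**(b)** For letters $\ell$ of $\mathcal{BS}_k$ and $\ell'$ of $\mathcal{BS}_{n-k}$, Lemma 4.2(ii) provides unique lifts of $z_{\ell,\ell'}$ and of its inverse. These lifts are mutually inverse, since $h$ is injective for the pairs $(\ell\ell',\ell\ell')$ and $(\ell'\ell,\ell'\ell)$. Let $\zeta_{\ell,\ell'}$ be the first one.

For words $X,Y$, let $\zeta_{X,Y}$ be the composite of these isomorphisms which moves each letter of $X$ past each letter of $Y$. The interchange law shows that this is well defined and satisfies the hexagon identities. Since $z$ satisfies them too, $h(\zeta_{X,Y})=z_{X,Y}$.

By the hexagon identities, it suffices to check naturality for a generator in one variable and a letter in the other. For a generator $g$ of $\mathcal{BS}_k$ from $X$ to $X'$ and a letter $\ell'$ of $\mathcal{BS}_{n-k}$, the required equation is
$$\zeta_{X',\ell'}\circ(\Psi_L(g)\otimes\mathrm{id})=(\mathrm{id}\otimes\Psi_L(g))\circ\zeta_{X,\ell'}.$$
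It holds after applying $h$, by naturality of $z$. The pair $(X\ell',\ell'X')$ is of finite type, so the equation holds by Lemma 4.2. The other variable is treated identically. Being natural, $\zeta$ extends to direct sums and summands.

**(c)** Define the monoidal structure by the natural isomorphism
$$\mathrm{id}\otimes\zeta_{X',Y}^{-1}\otimes\mathrm{id}\colon\ \Psi_L(X)\Psi_R(Y)\Psi_L(X')\Psi_R(Y')\to\Psi_L(XX')\Psi_R(YY').$$
It is unital, because $\zeta_{\mathbb 1,Y}$ and $\zeta_{X,\mathbb 1}$ are identities. Given a third object $X''\boxtimes Y''$, both sides of the associativity axiom move $X'$ past $Y$, and $X''$ past $Y'$ and $Y$. They agree by the hexagon identities and the interchange law.

In the Grothendieck group, we have $[\mathrm B_i]=b_i$, $[\mathrm B_\rho]=\rho$ and $[\mathrm T_i]=b_i-q=\sigma_i$. By (2), the induced algebra homomorphism sends the generators $\rho$ and $b_i$ of $\widehat H_{n_\bullet}$ to $p_\bullet$ and $\tau_i^\bullet+q$. It is therefore $\psi_{k,n-k}$. $\square$

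## 5. Two complements

### 5.1. Explicit formulas and uniqueness

In [MMV], the images of the generators are specified by diagrams. We show that any correctly normalized formulas give the functors constructed above.

Denote the dumbbell of color $i$ in $\mathcal S_n$ by $\alpha_i$. For $i\neq0$, our functors $\Psi_L$ and $\Psi_R$ send the dumbbell of color $i$ to $\alpha_i$ and $\alpha_{k+i}$. They send the dumbbell of color $0$ to $\alpha_k+\dots+\alpha_n$ and $\alpha_0+\dots+\alpha_k$, respectively. This can be read off from $G_L$ and $G_R$.

By the *dot relations* we mean the defining relations which simplify a mixed crossing, or a three-, four- or six-valent vertex, with a dot on one leg.

**Proposition 5.1.** *Suppose that $\Psi'$ assigns a morphism $\Psi X\to\Psi Y\langle t\rangle$ to each generator $X\to Y\langle t\rangle$ of $\mathcal{BS}_{n_\bullet}$. Assume that $\Psi'$ takes the above values on dumbbells, and respects the dot relations and the circle and zigzag relations for oriented strands. Then $\Psi'=\Psi_\bullet$ for a suitable choice of the $\theta_\ell$. In particular, $\Psi'$ respects all relations.*

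*Proof.* By Lemma 4.2(i), we have $\Psi'(g)=\lambda_g\Psi_\bullet(g)$ for scalars $\lambda_g$. The values of dumbbells and circles show that $\lambda_g\neq0$ for dots, oriented cups and oriented caps. Rescale the $\theta_\ell$ so that $\lambda_g=1$ for all dots $\mathrm B_i\to\mathbb 1$ and for one oriented cap.

The dumbbells then give $\lambda_g=1$ for the other dots. The circle and zigzag relations do the same for the other oriented cups and caps. Each remaining generator has nonzero image under $G_\bullet$ after a dot is attached. Its dot relation therefore gives $\lambda_g=1$, where the six-valent vertices are treated last. $\square$

Rescaling the $\theta_\ell$ changes $\Psi_\bullet$ by a monoidal isomorphism. Hence $\Psi_\bullet$ is determined up to isomorphism by (2) and its values on dumbbells.

Similarly, each $\zeta_{\ell,\ell'}$ lies in a one-dimensional space. Naturality with respect to dots fixes it when $\ell$ or $\ell'$ is colored. Naturality with respect to oriented caps determines the remaining ones from $\zeta_{\mathrm B_\rho,\mathrm B_\rho}$. The possible choices in Theorem 4.1(b) are thus exactly $\lambda^{w(X)w(Y)}\zeta_{X,Y}$, for $\lambda\in\mathbb R^\times$.

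### 5.2. More than two factors

**Corollary 5.2.** *If $k_1+\dots+k_s=n$ with all $k_a\geq 1$, then the iterated embedding $\psi_{k_1,\dots,k_s}$ is induced by a linear monoidal functor $\mathcal S_{k_1}\boxtimes\dots\boxtimes\mathcal S_{k_s}\to K^b(\mathcal S_n)$.*

*Proof.* By Lemma 2.1, every required braid or commutation relation between two of the $\tau_i^\bullet$ is conjugate to one in which both indices are nonzero, where it is clear. Hence Section 2.2 defines a group homomorphism $\mathrm{Br}_k\times\mathrm{Br}_{n-k}\to\mathrm{Br}_n$.

Iteration gives a homomorphism $\prod_a\mathrm{Br}_{k_a}\to\mathrm{Br}_n$. For $0<i<k_a$, it sends the generator $\sigma_i$ of the $a$-th factor to $\sigma_{k_1+\dots+k_{a-1}+i}$. By Lemma 2.2, it is compatible with the actions on $R=R_{k_1}\otimes_{\mathbb R[y]}\dots\otimes_{\mathbb R[y]}R_{k_s}$. Let $\mathrm P_a$ be the Rouquier complex of the image of $\rho\in\mathrm{Br}_{k_a}$, and put
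$$\Psi_a(\mathrm B_\rho^{\pm1}):=\mathrm P_a^{\pm1},\qquad\Psi_a(\mathrm B_i):=\mathrm B_{k_1+\dots+k_{a-1}+i}\ \ (0<i<k_a),\qquad\Psi_a(\mathrm B_0):=\mathrm P_a^{-1}\Psi_a(\mathrm B_1)\mathrm P_a.$$

Section 4.2 now applies with $s$ alphabets. It produces monoidal functors $\Psi_a$ and an isomorphism $\zeta$ for each pair of them. The monoidal structure on their product sorts a mixed word by alphabet.

Any two ways of sorting differ by interchange moves and by Yang–Baxter moves on three letters $\ell,\ell',\ell''$ from distinct alphabets. The Yang–Baxter equation holds for $z$, and the pair $(\ell\ell'\ell'',\ell''\ell'\ell)$ is of finite type. So it holds for $\zeta$, which proves associativity. $\square$
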